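\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathfrak M^+}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Harmonic and equilibrium measures of arbitrary order]{Harmonic measure, equilibrium measure, and the maximum principle for Riesz kernels of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31C15; Secondary 31B15}
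\keywords{Inner Riesz equilibrium measure, inner harmonic measure, thinness at infinity, Ugaheri's maximum principle}

\begin{document}

\begin{abstract}
Zorii characterized the sets $A\subset\mathbb R^n$ that have an inner equilibrium measure for the kernel $|x-y|^{\alpha-n}$, $0<\alpha\leqslant2$, and related this measure to the inner $\alpha$-harmonic measure. We extend her theorem to the whole range $0<\alpha<n$, with no assumption on $A$. In particular, the equilibrium measure is unique even when its energy is infinite and no domination principle is available. Her formula for the total mass of harmonic measure becomes a two-sided estimate, governed by the best constant $U$ in Ugaheri's maximum principle. For $4\leqslant\alpha<n$ we prove that
\[U=\frac{\Gamma(\alpha/2)\,\Gamma((n+\alpha)/2-1)}{\Gamma(n/2)\,\Gamma(\alpha-1)},\]
and that the mass estimates are sharp. For $2<\alpha<4$ we determine $U$ up to a factor smaller than $2$. The classical bound is $U\leqslant2^{n-\alpha}$.
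\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The theory of inner harmonic and equilibrium measures developed by Zorii in \cite{Z1,Z2} rests on the domination principle, and is therefore confined to Riesz kernels of order $\alpha\le2$. Our aim is to free the main theorem of \cite{Z2} from this restriction. We first fix the notation, then give definitions that make sense for every order, and then describe the results.

\subsection{Standard facts on Riesz potentials}
Throughout, $n\ge3$, $0<\alpha<n$, and
\[s:=n-\alpha,\qquad b:=s/2,\qquad\kappa(x,y):=|x-y|^{-s}.\]
The letter $C$ stands for various constants depending only on $n$ and $\alpha$. Let $\MM$ be the cone of positive Radon measures $\mu$ on $\R^n$ with $\int(1+|x|)^{-s}\,d\mu<\infty$. We write $S(\mu)$ for the support, $\kappa\mu$ for the potential, $\langle\mu,\nu\rangle$ for the mutual energy, $\|\mu\|^2$ for the energy, and $\eps_y$ for the unit mass at $y$.

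The signed measures of finite energy are dense in the Hilbert space $\HH=\dot H^{-\alpha/2}(\R^n)$, whose norm is $\|\cdot\|$. Multiplication by a function from $C_0^\infty$ is bounded on $\HH$. On distributions supported in a fixed ball, $\|\cdot\|$ is equivalent to the norm of $H^{-\alpha/2}$. The cone $\E^+$ of positive measures of finite energy is closed in $\HH$. In this cone, strong convergence implies vague convergence, and a bounded vaguely convergent net converges weakly (see \cite[Chapters~I, VI]{L}).

For $A\subset\R^n$, let $\E^+(A)$ consist of the measures from $\E^+$ concentrated on $A$, and let $\E'_A$ be its strong closure. The inner capacity $c(A)$ is the least constant such that
\begin{equation}\label{cap}
\lambda(\R^n)^2\le c(A)\|\lambda\|^2\quad\text{for all }\lambda\in\E^+(A).
\end{equation}
``Nearly everywhere'' (n.e.) means outside a set of inner capacity zero. An inequality between Borel functions that holds n.e.\ on $A$ holds $\lambda$-a.e.\ for each $\lambda\in\E^+(A)$. For Borel sets $B_j$ we have \cite[pp.~157--158]{F}
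\begin{equation}\label{sub}
c\Bigl(A\cap\bigcup_jB_j\Bigr)\le\sum_jc(A\cap B_j).
\end{equation}
Each compact set $K$ has an equilibrium measure $\gamma_K\in\E^+(K)$, which satisfies \cite[Chapter~II, \S1]{L}
\begin{equation}\label{gK}
\gamma_K(K)=\|\gamma_K\|^2=c(K),\quad\kappa\gamma_K\ge1\text{ n.e.\ on }K,\quad\kappa\gamma_K\le1\text{ on }S(\gamma_K).
\end{equation}

Denote by $U=U(n,\alpha)$ the least constant in Ugaheri's maximum principle \cite{Ug}:
\begin{equation}\label{U}
\kappa\mu\le U\sup_{S(\mu)}\kappa\mu\quad\text{on }\R^n,\text{ for all nonzero }\mu\in\MM.
\end{equation}
It is classical that $1\le U\le2^{n-\alpha}$, and that $U=1$ for $\alpha\le2$ \cite[Theorems~1.5, 1.10]{L}. Integrating $\kappa\mu$ against $\gamma_K$, for compact $K\subset\{\kappa\mu>t\}$, gives
\begin{equation}\label{weak}
c(\{\kappa\mu>t\})\le U\mu(\R^n)/t.
\end{equation}

Let $J_y$ be the inversion in the unit sphere centered at $y$, and put $A_y^*:=J_y(A\setminus\{y\})$. The Kelvin transform $\K_y\nu$ of a measure $\nu\in\MM$ with $\nu(\{y\})=0$ is the image of $|x-y|^{-s}\,d\nu(x)$ under $J_y$. The map $\K_y$ is an involution that preserves mutual energies, and \cite[Chapter~IV, \S5]{L}
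\begin{equation}\label{kelvin}
\kappa(\K_y\nu)(J_yx)=|x-y|^s\kappa\nu(x),\qquad(\K_y\nu)(\R^n)=\kappa\nu(y).
\end{equation}
In particular, $J_y$ preserves sets of inner capacity zero.

Finally, put $\Delta_k:=\{2^k\le|x|<2^{k+1}\}$. We call $A$ \emph{thin at infinity} if
\begin{equation}\label{wiener}
\sum_{k\ge0}2^{-ks}c(A\cap\Delta_k)<\infty.
\end{equation}
By \eqref{sub}, this property does not depend on the center of the shells or on their ratio.

\subsection{Equilibrium and harmonic measures of arbitrary order}
For $\alpha\le2$ these measures are defined in \cite{Z1,Z2} as measures of least potential. We use instead the variational inequalities that they satisfy.

We say that $\lambda\in\MM$ \emph{adheres to $A$ in} an open set $O$ if $\varphi\lambda\in\E'_A$ for every nonnegative $\varphi\in C_0^\infty(O)$. For closed $A$ this just means that $S(\lambda)\cap O\subset A$ and that $\lambda$ has locally finite energy in $O$.

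\begin{definition}\label{def-eq}
A measure $\gamma\in\MM$ is an \emph{inner equilibrium measure} of $A$ if it adheres to $A$ in $\R^n$, and
\[\kappa\gamma\ge1\ \text{ n.e.\ on }A,\qquad\kappa\gamma\le1\ \ \gamma\text{-a.e.}\]
\end{definition}

By lower semicontinuity, the last inequality holds on all of $S(\gamma)$. Hence
\begin{equation}\label{bdd}
\kappa\gamma\le U\quad\text{on }\R^n.
\end{equation}

\begin{definition}\label{def-h}
Let $\Theta(A,y)$ be the class of all $\nu\in\MM$ that adhere to $A$ in $\R^n\setminus\{y\}$ and satisfy
\[\kappa\nu\ge\kappa\eps_y\ \text{ n.e.\ on }A,\qquad\kappa\nu\le\kappa\eps_y\ \ \nu\text{-a.e.}\]
The \emph{inner harmonic measure} $\eps_y^A$ is the member of $\Theta(A,y)$ with the smallest atom at $y$.
\end{definition}

Note that $\eps_y$ always belongs to $\Theta(A,y)$. We shall see that $\eps_y^A$ is well defined, and that for $\alpha\le2$ both definitions agree with those of \cite{Z1,Z2}.

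\subsection{The results and earlier work}
Theorem~\ref{main} extends \cite[Theorem~2.1]{Z2} from $0<\alpha\le2$ to $0<\alpha<n$, for arbitrary $A$. Theorem~\ref{mass} and Corollaries~\ref{cor-mass} and~\ref{cor-en} do the same for the results of \cite[Section~2]{Z2} on total mass and on finiteness of energy. The vague continuity theorem \cite[Theorem~3.1]{Z2}, in contrast, fails for every $\alpha>2$ (Example~\ref{ex2}).

For $\alpha>2$, the cases treated before are ones where the energy is finite. Fuglede \cite{F} constructed the inner equilibrium measure when $c(A)<\infty$. Zorii \cite{Z3} introduced the pseudo-balayage, which gives $\eps_y^A$ when $y\notin\overline A$ and $\E^+(A)$ is strongly closed; the inequalities in Definition~\ref{def-h} are those of \cite[Section~3]{Z3}. In both cases uniqueness follows from the positive definiteness of $\kappa$. In general neither this argument nor the domination principle applies, and uniqueness (Theorem~\ref{uniq}) is the main difficulty.

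The mass estimates involve the constant $U$. In \cite{Z3} it enters through the bound $2^{n-\alpha}$, and we know of no earlier determination of $U$ for any $\alpha>2$. Theorem~\ref{sharp} shows that for $\alpha\ge4$ it equals
\begin{equation}\label{M}
M:=\frac{\Gamma(\alpha/2)\,\Gamma((n+\alpha)/2-1)}{\Gamma(n/2)\,\Gamma(\alpha-1)},
\end{equation}
which is the value of the equilibrium potential of a sphere at its center. For instance, $U(n,4)=n/4$. For $2<\alpha<4$ we prove only that $M\le U<2M$; the exact value in this interval remains open.

For even $\alpha$, the number $M$ also appears in recent work of Li \cite{Li}. He uses it to show that in high dimensions the polyharmonic capacitary potentials, which are generated by signed distributions, have no bound independent of the set. Thus the positivity of the measures is essential in what follows.

\section{Harmonic measure and equilibrium measure for $0<\alpha<n$}

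We write $K\uparrow A$ for the net of all compact subsets of $A$, directed by inclusion.

\begin{theorem}\label{main}
Let $0<\alpha<n$, and let $A\subset\R^n$ be arbitrary. Then $\eps_y^A$ exists and is unique for every $y\in\R^n$, and the following assertions are equivalent.
\begin{itemize}
\item[(i)] $A$ has an inner equilibrium measure.
\item[(ii)] There are $\nu\in\MM$ and $\delta>0$ such that $\kappa\nu\ge\delta$ n.e.\ on $A$.
\item[(iii)] $A$ is thin at infinity.
\item[(iv)] $\eps_y^{A_y^*}\ne\eps_y$ for some (equivalently, all) $y$.
\item[(v)] For some (equivalently, all) $y$, the measure $\eps_y^{A_y^*}$ vanishes on compact sets of capacity zero.
\end{itemize}
If they hold, then the inner equilibrium measure $\gamma_A$ is unique, $\gamma_K\to\gamma_A$ vaguely as $K\uparrow A$, and
\begin{equation}\label{rel}
\eps_y^{A_y^*}=\K_y\gamma_A\quad\text{for all }y\in\R^n.
\end{equation}
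If they fail, then $\gamma_K\to0$ vaguely as $K\uparrow A$.
\end{theorem}

\subsection{Auxiliary results}
The first lemma is a version of results of Kurokawa and Mizuta \cite{KM}. We include the short proof.

\begin{lemma}\label{thin}
Let $\nu\in\MM$. Each of the following implies that $A$ is thin at infinity:
\begin{itemize}
\item[(a)] $\kappa\nu\ge\delta>0$ n.e.\ on $A$;
\item[(b)] $\kappa\nu\ge\kappa\eps_y$ n.e.\ on $A$ for some $y$, and $m:=\nu(\R^n)<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu_k$ be the restriction of $\nu$ to $\Delta_k':=\Delta_{k-1}\cup\Delta_k\cup\Delta_{k+1}$. If $x\in\Delta_k$ and $z\notin\Delta_k'$, then $|x-z|\ge\frac12\max(|x|,|z|)$. By dominated convergence, $\kappa(\nu-\nu_k)(x)\to0$ uniformly in $x\in\Delta_k$ as $k\to\infty$. In case (b) we have likewise $|x|^s\kappa(\nu-\nu_k)(x)\to m$.

In case (a), therefore, $\kappa\nu_k>\delta/2$ n.e.\ on $A\cap\Delta_k$ for large $k$. By \eqref{weak} and \eqref{sub}, $c(A\cap\Delta_k)\le C\delta^{-1}\nu(\Delta_k')$, and $\sum2^{-ks}\nu(\Delta_k')<\infty$.

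In case (b), $|x|^s\kappa\nu_k(x)>(1-m)/2$ n.e.\ on $A\cap\Delta_k$ for large $k$. Hence $2^{-ks}c(A\cap\Delta_k)\le C(1-m)^{-1}\nu(\Delta_k')$, which is summable.
\end{proof}

\begin{lemma}\label{transfer}
Let $\lambda$ adhere to $A$ in $O$, let $f$ be continuous on $O$, and let $\nu\in\MM$ have a potential that is locally bounded in $O$. If $\kappa\nu\ge f$ n.e.\ on $A\cap O$, then $\kappa\nu\ge f$ $\lambda$-a.e.\ on $O$.
\end{lemma}

\begin{proof}
Take nonnegative $\varphi,\chi\in C_0^\infty(O)$ with $\chi\le1$, and $\chi=1$ near the support of $\varphi$. Choose $\lambda_i\in\E^+(A)$ converging strongly to $\chi\lambda$. Then $\varphi\lambda_i\to\varphi\lambda$ strongly and vaguely. The measure $\chi\nu$ has finite energy, and $\kappa((1-\chi)\nu)-f$ is continuous near the support of $\varphi$. Therefore
\[\int\varphi\,(\kappa\nu-f)\,d\lambda=\lim_i\int\varphi\,(\kappa\nu-f)\,d\lambda_i\ge0.\]
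Since $\varphi$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{cluster}
The net $(\gamma_K)_{K\uparrow A}$ is vaguely relatively compact. If $A$ is thin at infinity, each of its cluster points is an inner equilibrium measure of $A$. Otherwise its only cluster point is $0$.
\end{lemma}

\begin{proof}
Put $p(x):=(1+|x|)^{-s}$. Since $\int p\,d\gamma_K\le\kappa\gamma_K(0)\le U$, every subnet has a further subnet along which $p\gamma_K$ converges weakly$^*$ on the compact space $\R^n\cup\{\infty\}$. Write the limit as $p\gamma+m\eps_\infty$, where $\gamma\in\MM$ and $m\ge0$. Then $\gamma_K\to\gamma$ vaguely along this subnet.

For nonnegative $\varphi\in C_0^\infty$, the measures $\varphi\gamma_K\in\E^+(A)$ are bounded in $\HH$, so they converge weakly to $\varphi\gamma$. The closed convex set $\E_A'$ is weakly closed. Thus $\gamma$ adheres to $A$ in $\R^n$.

Let $\chi\in C_0^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B(0,2R)$. The functions $z\mapsto(1-\chi(z))\kappa(x,z)/p(z)$, $|x|\le R$, form a compact subset of $C(\R^n\cup\{\infty\})$, and they equal $1$ at $\infty$. Hence
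\begin{equation}\label{far}
\kappa((1-\chi)\gamma_K)\to\kappa((1-\chi)\gamma)+m\quad\text{uniformly on }B(0,R).
\end{equation}
Let $\lambda\in\E^+$ have compact support in $A$. Eventually $\int\kappa\gamma_K\,d\lambda\ge\lambda(\R^n)$, by \eqref{gK}. Using \eqref{far} with $R$ large and the weak convergence of $\chi\gamma_K$, we obtain $\int(\kappa\gamma+m)\,d\lambda\ge\lambda(\R^n)$. Next, $\int\varphi\,\kappa\gamma_K\,d\gamma_K\le\int\varphi\,d\gamma_K$. By \eqref{far} and the lower semicontinuity of $\varphi(x)\chi(z)\kappa(x,z)$, this gives $\int\varphi\,(\kappa\gamma+m)\,d\gamma\le\int\varphi\,d\gamma$. As $\lambda$ and $\varphi$ are arbitrary,
\begin{equation}\label{m}
\kappa\gamma+m\ge1\ \text{ n.e.\ on }A,\qquad\kappa\gamma+m\le1\ \ \gamma\text{-a.e.}
\end{equation}

Applying \eqref{cap} to $\gamma_K|_{\Delta_k}$, whose energy does not exceed its mass, we get $\gamma_K(\Delta_k)\le c(A\cap\Delta_k)$. If $A$ is thin at infinity, the measures $p\gamma_K$ are therefore uniformly tight. Then $m=0$, and $\gamma$ is an inner equilibrium measure. If $A$ is not thin at infinity, then $m\ge1$ by \eqref{m} and Lemma~\ref{thin}(a). Hence $\kappa\gamma=0$ $\gamma$-a.e., that is, $\gamma=0$.
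\end{proof}

\begin{lemma}\label{inv}
$\K_y$ maps the inner equilibrium measures of $A$ bijectively onto the members of $\Theta(A_y^*,y)$ that have no atom at $y$.
\end{lemma}

\begin{proof}
By \eqref{bdd}, equilibrium measures have no atoms. By \eqref{kelvin}, the inequalities in Definitions~\ref{def-eq} and~\ref{def-h} correspond to each other. Since $\K_y$ is an isometry of $\E^+(A)$ onto $\E^+(A_y^*)$, it maps $\E_A'$ onto $\E'_{A_y^*}$. So adherence to $A$ in $\R^n\setminus\{y\}$ corresponds to adherence to $A_y^*$ in $\R^n\setminus\{y\}$.

It remains to see that a measure $\gamma$ satisfying \eqref{bdd} and adhering to $A$ in $\R^n\setminus\{y\}$ adheres to $A$ in $\R^n$. This is clear, because $\|\gamma|_{B(y,r)}\|^2\le U\gamma(B(y,r))\to0$ as $r\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The implication (i)$\Rightarrow$(ii) is trivial, (ii)$\Rightarrow$(iii) is Lemma~\ref{thin}(a), and (iii)$\Rightarrow$(i) follows from Lemma~\ref{cluster}. The uniqueness of $\gamma_A$ is Theorem~\ref{uniq} below. Together with Lemma~\ref{cluster}, it gives both assertions on the limit of $\gamma_K$.

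Fix $y$, and write $\nu\in\Theta(A_y^*,y)$ as $\nu=m\eps_y+\nu'$, where $\nu'(\{y\})=0$. If $m\ge1$, then $\kappa\nu'\le(1-m)\kappa\eps_y\le0$ $\nu'$-a.e., so $\nu'=0$. If $m<1$, then $\nu'/(1-m)\in\Theta(A_y^*,y)$, and by Lemma~\ref{inv} this measure is the Kelvin transform of an inner equilibrium measure of $A$.

Consequently, if (i) fails, the smallest atom is $1$, and it is attained only by $\eps_y$. If (i) holds, the smallest atom is $0$, and it is attained only by $\K_y\gamma_A$. Every set has the form $A_y^*$ up to the point $y$, which plays no role in Definition~\ref{def-h}. So harmonic measure exists and is unique for all sets, and we have proved \eqref{rel} and (i)$\Leftrightarrow$(iv).

Finally, $\gamma_A$ has bounded potential and hence vanishes on compact sets of capacity zero. The same is then true of $\K_y\gamma_A$, but not of $\eps_y$. This proves (i)$\Leftrightarrow$(v).\qed

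\begin{remark}
For $\alpha\le2$, the equilibrium measure of \cite{Z2} also exists exactly under (iii), and it is the vague limit of $\gamma_K$. The harmonic measure of \cite{Z2} is given by \eqref{rel} under (iii), and equals $\eps_y$ otherwise \cite[Section~1.3, Theorem~2.1]{Z2}. So our definitions agree with those of \cite{Z2}.
\end{remark}

\subsection{On the total mass of $\eps_y^A$}

\begin{theorem}\label{mass}
Let $0<\alpha<n$. The supremum of $\eps_y^A(\R^n)$ over all $A$ and $y$ equals $U$. Moreover,
\begin{align}
U^{-1}\kappa\gamma_A(y)\le\eps_y^A(\R^n)&\le U\kappa\gamma_A(y)&&\text{if $A$ is thin at infinity},\label{mass1}\\
1\le\eps_y^A(\R^n)&\le U&&\text{otherwise}.\label{mass2}
\end{align}
\end{theorem}

For $\alpha\le2$ we have $U=1$, and this is the mass formula of \cite{Z2}. For $\alpha\ge4$ we have $U=M$ by Theorem~\ref{sharp}, and Example~\ref{ex1} shows that all four bounds are sharp.

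\begin{proof}
Put $\nu:=\eps_y^A$. By Theorem~\ref{main}, either $\nu=\eps_y$ or $\nu=\K_y\gamma_{A_y^*}$. In both cases \eqref{kelvin} and \eqref{bdd} give
\[\nu(\R^n)\le U,\qquad\kappa\nu\le U\kappa\eps_y.\]
The lower bound in \eqref{mass2} is Lemma~\ref{thin}(b).

Let $A$ be thin at infinity, and put $\gamma:=\gamma_A$. Suppose first that $\nu=\eps_y$. Then $A_y^*$ is not thin at infinity. By \eqref{rel} and \eqref{kelvin}, $\kappa\gamma(y)$ is the total mass of $\eps_y^{A_y^*}$, so it lies in $[1,U]$ by \eqref{mass2}. This yields \eqref{mass1}.

If $\nu\ne\eps_y$, then neither $\nu$ nor $\gamma$ charges $y$. Lemma~\ref{transfer} with $O=\R^n\setminus\{y\}$ shows that $\kappa\gamma\ge1$ $\nu$-a.e.\ and $\kappa\nu\ge\kappa\eps_y$ $\gamma$-a.e. Hence
\[\nu(\R^n)\le\langle\gamma,\nu\rangle\le U\kappa\gamma(y),\qquad\kappa\gamma(y)\le\langle\gamma,\nu\rangle\le U\nu(\R^n),\]
which is \eqref{mass1}.

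It remains to bound the supremum from below. It is at least $1$, since $\eps_y^{\R^n}=\eps_y$. Let $\mu$ have compact support $K$, with $\kappa\mu\le1$ on $K$, and let $y\notin K$. Then $K_y^*$ is bounded, so $\eps_y^K$ has no atom at $y$ and is supported by $K$. Thus $\kappa\mu(y)\le\langle\mu,\eps_y^K\rangle\le\eps_y^K(\R^n)$. By monotone convergence, compactly supported measures suffice in \eqref{U}. So the supremum is at least $U$.
\end{proof}

\begin{corollary}\label{cor-mass}
Assertions {\rm(i)--(v)} are also equivalent to
\begin{itemize}
\item[(vi)] $\eps_y^A(\R^n)<1$ for some $y\in\R^n$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\R^n$ is not thin at infinity, Lemma~\ref{thin}(a) shows that $\inf\kappa\gamma_A=0$ whenever $\gamma_A$ exists. Now apply \eqref{mass1} and \eqref{mass2}.
\end{proof}

\begin{example}\label{ex1}
Let $\alpha>2$, and let $\sigma_{y,r}$ be the normalized surface measure on $\partial B(y,r)$. For $|x|\le1$ we have $\kappa\sigma_{0,1}(x)=F(|x|^2)$, where $F$ decreases from $1$ to $1/M$ (see \eqref{F} below). By uniqueness, $\gamma_A=Mr^s\sigma_{y,r}$ whenever $\partial B(y,r)\subset A\subset\overline B(y,r)$. By \eqref{rel}, it follows that
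\begin{equation}\label{sph}
\eps_y^A=M\sigma_{y,r}\quad\text{whenever }\partial B(y,r)\subset A\subset\R^n\setminus B(y,r).
\end{equation}
Thus the total mass of $\eps_y^A$ is $1$ for $A=\R^n$, and $M$ for $A=\R^n\setminus B(y,1)$. For $A=\overline B(y,1)$ it is $1=M^{-1}\kappa\gamma_A(y)$. For $A=\overline B(0,1)\setminus B(y,r)$ with $r<1-|y|$ it is $M$, whereas $\kappa\gamma_A(y)=MF(|y|^2)\to1$ as $|y|\to1$.
\end{example}

\begin{example}\label{ex2}
Let $\alpha>2$, $|e|=1$, $y_j:=2^{-j}e$, and $A:=\R^n\setminus\bigcup_jB(y_j,2^{-j-2})$. The set $A_0^*$ contains an open half-space, so $\eps_0^A=\eps_0$. By \eqref{sph}, however, $\eps_{y_j}^A\to M\eps_0\ne\eps_0$ vaguely. So $y\mapsto\eps_y^A$ can be discontinuous at a regular point.
\end{example}

\subsection{On the energy of $\eps_y^A$}

\begin{corollary}\label{cor-en}
For $0<\alpha<n$, any $A$ and any $y$,
\[c(A)<\infty\iff\sum_{k\ge0}c(A\cap\Delta_k)<\infty\iff\eps_y^{A_y^*}\in\E^+.\]
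In this case $\|\eps_y^{A_y^*}\|^2=\|\gamma_A\|^2=c(A)$.
\end{corollary}

\begin{proof}
If the series converges, then $c(A)<\infty$ by \eqref{sub}. Conversely, let $c(A)<\infty$. Take compact sets $K_k\subset A\cap\Delta_k$ for finitely many $k\ge0$ of the same parity, and put $\lambda:=\sum\gamma_{K_k}$. For $j\ne k$ the distance between $K_j$ and $K_k$ is at least $2^{\max(j,k)-1}$. Hence $\kappa\lambda\le1+Cc(A)$ on $S(\lambda)$. By \eqref{cap}, $\sum c(K_k)=\lambda(\R^n)\le c(A)(1+Cc(A))$, so the series converges.

Each of the three conditions implies that $A$ is thin at infinity. For such $A$,
\[\|\gamma_A\|^2\le\gamma_A(\R^n)\le\liminf_{K\uparrow A}\gamma_K(\R^n)=c(A).\]
Also $c(K)\le\langle\gamma_A,\gamma_K\rangle\le\|\gamma_A\|\,c(K)^{1/2}$ for compact $K\subset A$ of positive capacity. Thus $\|\gamma_A\|^2=c(A)$, finite or not, and \eqref{rel} completes the proof.
\end{proof}

\section{On the uniqueness of the inner equilibrium measure}

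\begin{theorem}\label{uniq}
For $0<\alpha<n$, a set $A\subset\R^n$ has at most one inner equilibrium measure.
\end{theorem}

Two such measures may both have infinite energy. We shall prove that their difference has finite energy, by an estimate with truncated weights of the kind familiar from Agmon's work on the decay of eigenfunctions.

\subsection{Distributions on sets of small capacity}
Put $B:=B(0,16)$. For $E\subset B$, let $\HH_E$ be the closed linear span of $\E^+(E)$ in $\HH$. Fix an integer $N\ge\alpha/2$ and a real function $\eta\in C_0^\infty(B)$.

We use the following theorem of Maz'ya and of Adams and Polking \cite[Corollary~3.3.4]{AH}. For compact $K$, the infimum of $\|v\|_{H^{\alpha/2}}^2$ over all Schwartz functions $v$ equal to $1$ near $K$ is at most $C$ times the Bessel capacity $C_{\alpha/2,2}(K)$. For $K\subset B$ we have $C_{\alpha/2,2}(K)\le Cc(K)$, since the Bessel and Riesz kernels are comparable on bounded sets.

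\begin{lemma}\label{small}
There is a bounded function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that for all $E\subset B$, $\tau\in\HH_E$ and $f\in C^\infty(\R^n)$,
\begin{gather}
|\tau(f)|\le Cc(E)^{1/2}\|\tau\|\max_{i\le N}\sup|\nabla^if|,\label{sm1}\\
\bigl|\langle\eta^2\tau,\tau\rangle-\|\eta\tau\|^2\bigr|\le\omega(c(E))\|\tau\|^2.\label{sm2}
\end{gather}
\end{lemma}

\begin{proof}
By density, it suffices to prove \eqref{sm1} for a signed measure $\tau$ supported by a compact set $K\subset E$. With $v$ as above,
\[|\tau(f)|=|\tau(fv)|\le C\|\tau\|\,\|v\|_{H^{\alpha/2}}\max_{i\le N}\sup|\nabla^if|.\]
Taking the infimum over $v$ gives \eqref{sm1}.

The form $Q(\tau):=\langle\eta^2\tau,\tau\rangle-\|\eta\tau\|^2$ is bounded on $\HH$. For \eqref{sm2} we must therefore show that $Q(\tau_i)\to0$ whenever $\tau_i\in\HH_{E_i}$, $\|\tau_i\|=1$ and $c(E_i)\to0$. By \eqref{sm1}, $\tau_i\to0$ as distributions. By Rellich's theorem, $\tau_i\to0$ in $H^{-\alpha/2-1}$.

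Now $Q(\tau)$ is the value of $\eta\tau$ on the function $\eta\,\kappa\tau-\kappa(\eta\tau)$. Up to convolution with a smooth function, $\kappa$ is a pseudodifferential operator of order $-\alpha$. Its commutator with $\eta$ thus has order $-\alpha-1$, and maps $H^{-\alpha/2-1}_{\rm comp}$ continuously into $H^{\alpha/2}_{\rm loc}$ \cite[Section~18.1]{H}. Hence $Q(\tau_i)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{uniq}}
Let $\gamma_1,\gamma_2$ be inner equilibrium measures of $A$, and put $\sigma:=\gamma_1-\gamma_2$. By Lemma~\ref{thin}(a), $A$ is thin at infinity. By Lemma~\ref{transfer}, $\kappa\gamma_1\le1\le\kappa\gamma_2$ $\gamma_1$-a.e., and the same holds with the indices exchanged. Therefore
\begin{equation}\label{sign}
\int\varphi\,\kappa\sigma\,d\sigma\le0\quad\text{for all nonnegative }\varphi\in C_0^\infty.
\end{equation}
By \eqref{bdd}, the corresponding double integral converges absolutely.

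\smallskip
\emph{Step 1: localization.} Choose a radially nonincreasing $\eta_0\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Put $\eta(x):=\eta_0(x)-\eta_0(2x)$, and $\eta_k(x):=\eta(2^{-k}x)$ for $k\ge1$. Then $\eta_k\ge0$ and $\sum_{k\ge0}\eta_k=1$. Put $\Sigma_0:=B$ and $\Sigma_k:=\{2^{k-4}<|x|<2^{k+4}\}$ for $k\ge1$, and set
\[e_k:=2^{-ks}c(A\cap\Sigma_k),\qquad a_k:=2^{-kb}\|\eta_k\sigma\|.\]
By \eqref{wiener} and \eqref{sub}, $\sum e_k<\infty$.

If $\varphi\in C_0^\infty(\Sigma_k)$ is nonnegative, then $\varphi\gamma_i\in\E'_{A\cap\Sigma_k}$. To see this, multiply an approximating sequence from $\E^+(A)$ by a cutoff function supported in $\Sigma_k$ and equal to $1$ on the support of $\varphi$. So Lemma~\ref{small} applies to $\varphi\gamma_i$ and $\varphi\sigma$ after the dilation $x\mapsto2^{-k}x$. In particular, \eqref{sm1} becomes
\begin{equation}\label{sm3}
|(\varphi\sigma)(f)|\le C2^{kb}e_k^{1/2}\|\varphi\sigma\|\max_{i\le N}2^{ki}\sup|\nabla^if|,
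\end{equation}
and likewise for $\gamma_i$. Taking $f=1$, we get
\[\|\eta_k\gamma_i\|^2\le\int\eta_k\,d\gamma_i\le C2^{kb}e_k^{1/2}\|\eta_k\gamma_i\|.\]
Hence $a_k\le Ce_k^{1/2}$, so that $(a_k)\in\ell^2$.

\smallskip
\emph{Step 2: an inequality for $a_k$.} Let $k\ge3$ and $\psi_k:=\sum_{|j-k|\le2}\eta_j$. Then $\psi_k\in C_0^\infty(\Sigma_k)$, and $\psi_k=1$ on the support of $\eta_k$. By \eqref{sign} with $\varphi=\eta_k^2$,
\[\langle\eta_k^2\sigma,\psi_k\sigma\rangle\le\sum_{|j-k|\ge3}|\langle\eta_k^2\sigma,\eta_j\sigma\rangle|.\]
By \eqref{sm2}, applied to the dilate of $\psi_k\sigma$, the left-hand side is at least $\|\eta_k\sigma\|^2-\omega(e_k)\|\psi_k\sigma\|^2$.

Let $|j-k|\ge3$ and $m:=\max(j,k)$. The supports of $\eta_j$ and $\eta_k$ are at distance at least $2^{m-2}$. In $\langle\eta_k^2\sigma,\eta_j\sigma\rangle$ we may therefore replace $\kappa(x,z)$ by the smooth kernel $\kappa(x,z)\bigl(1-\eta_0(2^{3-m}(x-z))\bigr)$. Its derivatives of order $i\le2N$ are bounded by $C2^{-m(s+i)}$. Applying \eqref{sm3} to $\eta_j\sigma$ in the variable $z$, and then to $\eta_k\sigma$ in the variable $x$, we obtain
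\[|\langle\eta_k^2\sigma,\eta_j\sigma\rangle|\le C2^{(j+k-m)s}(e_je_k)^{1/2}a_ja_k.\]
Combine these estimates and divide by $2^{ks}$. Since $a^2\le P^2+aP'$ implies $a\le P+P'$ for nonnegative numbers, we get for $k\ge3$
\begin{equation}\label{rec}
a_k\le C\omega(e_k)^{1/2}\sum_{|j-k|\le2}a_j+Ce_k^{1/2}\sum_{j\ge0}2^{-s(k-j)_+}e_j^{1/2}a_j.
\end{equation}

\smallskip
\emph{Step 3: decay.} For $L\in\mathbb N$ put $W_k:=2^{s\min(k,L)}$ and $X_k:=W_ka_k$. Then $X\in\ell^2$ and $W_k/W_j\le2^{s(k-j)_+}$. Multiply \eqref{rec} by $W_k$ and use the Cauchy--Schwarz inequality. For any $k_0\ge3$ this gives
\[\Bigl(\sum_{k\ge k_0}X_k^2\Bigr)^{1/2}\le C\Bigl[\sup_{k\ge k_0}\omega(e_k)^{1/2}+\Bigl(\sum_{k\ge k_0}e_k\sum_{j\ge0}e_j\Bigr)^{1/2}\Bigr]\|X\|_{\ell^2}.\]
Fix $k_0$, independently of $L$, so large that the right-hand side is at most $\frac12\|X\|_{\ell^2}$. Then $\|X\|_{\ell^2}\le2\sum_{k<k_0}2^{ks}a_k$. Letting $L\to\infty$, we conclude that $a_k=O(2^{-ks})$, that is, $\|\eta_k\sigma\|=O(2^{-kb})$.

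Thus $\sigma=\sum\eta_k\sigma$ converges in $\HH$. Apply \eqref{sign} with $\varphi_m:=\sum_{k\le m}\eta_k$:
\[0\ge\int\varphi_m\,\kappa\sigma\,d\sigma=\sum_j\langle\varphi_m\sigma,\eta_j\sigma\rangle=\langle\varphi_m\sigma,\sigma\rangle\to\|\sigma\|^2\quad\text{as }m\to\infty.\]
Hence $\sigma=0$.\qed

\section{On the best constant in the maximum principle}

In this section $2<\alpha<n$. For $0\le t\le1$, let $F(t)$ be the mean value of $|x-\theta|^{-s}$ over the unit sphere $|\theta|=1$, where $|x|^2=t$. It is classical that $F(t)={}_2F_1(1-\alpha/2,b;n/2;t)$. Since $n/2=b+\alpha/2$, Euler's integral gives
\begin{equation}\label{F}
F(t)=\frac1{\mathrm B(b,\alpha/2)}\int_0^1v^{b-1}(1-v)^{\alpha/2-1}(1-tv)^{\alpha/2-1}\,dv,
\end{equation}
where $\mathrm B$ is the beta function. So $F$ decreases from $F(0)=1$ to $F(1)=\mathrm B(b,\alpha-1)/\mathrm B(b,\alpha/2)=1/M$, with $M$ as in \eqref{M}. Put
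\[\Lambda:=\max_{0\le t\le1}\frac{1+t}{(1+t^{b+1})F(t)}.\]

\begin{theorem}\label{sharp}
For $2<\alpha<n$ we have $M\le U\le\Lambda$, where $\Lambda<2M$ and $\Lambda\le2^{(n-\alpha)/2}$. If $\alpha\ge4$, then
\[U=\Lambda=M.\]
\end{theorem}

In particular, for fixed $\alpha>2$ the constant $U$ has the exact order $n^{\alpha/2-1}$ as $n\to\infty$.

The proof averages $\kappa\mu$ against $\mu$ with a power weight. The use of such weights goes back to Maz'ya's method of weighted positivity \cite{Maz}, where the weight is the fundamental solution $|x|^{-s}$. Here we take $|x|^{-s-2}$, and we use the positivity of $\mu$ to remove the radial part of the kernel. What remains turns out to be positive definite.

\subsection{A positive definite kernel}
For $x,x'\ne0$ write $x=r\theta$ and $x'=r'\theta'$ with $|\theta|=|\theta'|=1$, and put
\[z:=\theta\cdot\theta',\qquad T:=\frac{r^2+r'^2}{2rr'}=\cosh(\log r-\log r').\]
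Then $\kappa(x,x')=(2rr')^{-b}(T-z)^{-b}$. For $T>1$, expand in spherical harmonics:
\begin{equation}\label{exp}
(T-z)^{-b}=\sum_{l\ge0}q_l(T)Z_l(\theta,\theta').
\end{equation}
Here $Z_l$ is the reproducing kernel of the harmonics of degree $l$ with respect to the normalized surface measure. Each $Z_l$ is positive definite, and $Z_0=1$. The series converges uniformly when $T$ stays in a compact subset of $(1,\infty)$. The spherical mean $q_0$ is continuous and positive on $[1,\infty)$, because $\alpha>1$.

\begin{lemma}\label{series}
For each $l\ge1$ there are $\beta_{lk}\ge0$ such that
\[\frac{q_l(T)}{q_0(T)}=\sum_{k\ge1}\beta_{lk}T^{-k}\quad\text{for all }T>1.\]
\end{lemma}

\begin{proof}
Put $a:=(n-3)/2$. By the Funk--Hecke and Rodrigues formulas, $q_l$ is a positive constant multiple of
\[I_l:=\int_{-1}^1(T-z)^{-b-l}(1-z^2)^{l+a}\,dz.\]
These integrals satisfy the classical three-term recurrence for Legendre functions of the second kind, which we now derive. Let $I_l'$ be the same integral with an extra factor $z$. For $l\ge1$, integrate over $[-1,1]$ the derivatives of $(T-z)^{-b-l}(1-z^2)^{l+a+1}$ and of $z(T-z)^{1-b-l}(1-z^2)^{l+a}$. This gives
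\begin{gather*}
(b+l)I_{l+1}=(2l+n-1)I_l',\\
(2l+n-2)(TI_l-I_l')+(b+l-1)I_l'=(2l+n-3)I_{l-1}.
\end{gather*}
Eliminating $I_l'$, we obtain
\[(2l+n-2)\,TI_l=(2l+n-3)I_{l-1}+\frac{(l+n-1-b)(l+b)}{2l+n-1}\,I_{l+1}.\]
All the coefficients are positive. In terms of $w:=1/T$ and $R_l:=I_l/I_{l-1}$, therefore,
\begin{equation}\label{cf}
R_l=A_lw+B_lwR_lR_{l+1},\qquad A_l,B_l>0.
\end{equation}

The function $w^{-b-l}I_l=\int_{-1}^1(1-wz)^{-b-l}(1-z^2)^{l+a}\,dz$ is holomorphic in the unit disc and positive on $[0,1)$. Hence $R_l$ is holomorphic near each point of $[0,1)$, and $R_l(0)=0$. By \eqref{cf} and induction on the degree, simultaneously for all $l\ge1$, the Taylor coefficients of $R_l$ at $0$ are nonnegative. By Pringsheim's theorem, the Taylor series converges to $R_l$ on $[0,1)$. Since $q_l/q_0$ is a positive multiple of $R_1\cdots R_l$, the lemma follows.
\end{proof}

\begin{lemma}\label{pd}
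For every positive measure $\rho$ with compact support in $\R^n\setminus\{0\}$,
\[\iint T\,\frac{(T-z)^{-b}}{q_0(T)}\,d\rho\,d\rho\ge\iint T\,d\rho\,d\rho.\]
\end{lemma}

\begin{proof}
Let $\delta>0$ and $T_\delta:=(1+\delta)T$. By \eqref{exp} and Lemma~\ref{series},
\[T\,\frac{(T_\delta-z)^{-b}}{q_0(T_\delta)}-T=\sum_{l\ge1}\Bigl(\sum_{k\ge1}\beta_{lk}(1+\delta)^{-k}T^{1-k}\Bigr)Z_l(\theta,\theta'),\]
uniformly on $S(\rho)\times S(\rho)$. The kernel $1/T$ is positive definite, since $1/\cosh$ has a positive Fourier transform. By the Schur product theorem, so is each $T^{1-k}Z_l$. The integral of the left-hand side against $\rho\otimes\rho$ is therefore nonnegative.

To let $\delta\to0$, note that $(T_\delta-z)^{-b}\le(T-z)^{-b}$, and that $q_0(T_\delta)/q_0(T)\to1$ uniformly on $S(\rho)\times S(\rho)$.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}
The surface measure of a sphere shows that $U\ge M$.

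To prove that $U\le\Lambda$, let $\mu\ne0$ satisfy $\kappa\mu\le1$ on $S(\mu)$. By translation, it is enough to show that $\kappa\mu(0)\le\Lambda$. As $\Lambda\ge1$, we may assume that $0\notin S(\mu)$. By monotone convergence, we may also assume that $S(\mu)$ is compact.

Let $r\le r'$ and $t:=(r/r')^2$. The spherical mean of $\kappa(x,x')$ is $(2rr')^{-b}q_0(T)=r'^{-s}F(t)$. By the definition of $\Lambda$,
\begin{align*}
\frac{r^{-s-2}+r'^{-s-2}}2\,r'^{-s}F(t)&=r^{-s-2}r'^{-s}\,\frac{(1+t^{b+1})F(t)}2\\
&\ge r^{-s-2}r'^{-s}\,\frac{1+t}{2\Lambda}=\frac{(rr')^{-s-1}T}\Lambda.
\end{align*}
Multiplying by $(T-z)^{-b}/q_0(T)$ gives
\[\frac{r^{-s-2}+r'^{-s-2}}2\,\kappa(x,x')\ge\frac{(rr')^{-s-1}}\Lambda\,T\,\frac{(T-z)^{-b}}{q_0(T)}.\]
By symmetry this holds for all $x,x'\ne0$. Integrate it against $\mu\otimes\mu$, and apply Lemma~\ref{pd} to $d\rho:=|x|^{-s-1}\,d\mu$:
\begin{align*}
\int|x|^{-s-2}\,d\mu\ge\int|x|^{-s-2}\kappa\mu\,d\mu&\ge\frac1\Lambda\iint T\,d\rho\,d\rho\\
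&=\frac1\Lambda\int|x|^{-s}\,d\mu\int|x|^{-s-2}\,d\mu.
\end{align*}
Thus $\kappa\mu(0)=\int|x|^{-s}\,d\mu\le\Lambda$.

It remains to estimate $\Lambda$. Since $F\ge1/M$ and $1+t<2(1+t^{b+1})$, we have $\Lambda<2M$. The spherical mean of $|x-\theta|^2$ is $1+t$, so $F(t)\ge(1+t)^{-b}$ by Jensen's inequality. As $(1+t)^{b+1}\le2^b(1+t^{b+1})$, it follows that $\Lambda\le2^b$.

Now let $\alpha\ge4$. By \eqref{F}, $F$ is convex, and
\[-F'(1)=\Bigl(\frac\alpha2-1\Bigr)\frac{\mathrm B(b+1,\alpha-2)}{\mathrm B(b,\alpha/2)}=\frac b2\,F(1).\]
Hence $F(t)\ge(b+2-bt)/(2M)$ on $[0,1]$. So $\Lambda\le M$ will follow once we show that
\[g(t):=(1+t^{b+1})(b+2-bt)-2(1+t)\ge0\quad\text{on }[0,1].\]
But $g(1)=0$, and $g'(t)=(b+2)\bigl[(b+1)t^b-bt^{b+1}-1\bigr]\le0$, because $(b+1)t^b-bt^{b+1}$ increases to $1$ on $[0,1]$.\qed

\begin{remark}
Theorem~\ref{sharp} also improves the mass bound for the pseudo-balayage of general measures. Let $\nu\in\E^+$ and $\mu\in\MM$ satisfy $\kappa\nu\le\kappa\mu$ $\nu$-a.e. For compact $K\subset\{\kappa\nu\le\kappa\mu\}$,
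\[\nu(K)\le\langle\gamma_K,\nu\rangle\le\langle\gamma_K,\mu\rangle\le U\mu(\R^n).\]
Hence $\nu(\R^n)\le U\mu(\R^n)$. In this estimate the constant $2^{n-\alpha}$ used in \cite{Z3} can thus be replaced by $\Lambda$, and for $\alpha\ge4$ by $M$, which is optimal by \eqref{sph}.
\end{remark}

\begin{remark}
We expect that $U=M$ for $2<\alpha<4$ as well, but we have not proved this. In that interval $F$ is concave, and the last step of the proof fails. The gap concerns only the numerical value of $U$. Theorems~\ref{main}, \ref{mass} and~\ref{uniq} and their corollaries hold for all $0<\alpha<n$.
\end{remark}

\end{document}
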